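\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newcommand{\eps}{\varepsilon}

\title{Rectilinear Planarity of Partial 2-Trees in a Single Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rectilinear drawing of a graph is a planar drawing in which every edge is one
horizontal or vertical segment. Didimo, Kaufmann, Liotta, and Ortali (2023)
proved that the existence of such a drawing can be decided, and a representation
of it constructed, in $O(n^2)$ time for partial 2-trees. We give a short proof
of their theorem. It consists of one bottom-up pass over one binary tree, with
the same rule at every node. It needs no SPQ-trees, no rerooting, and no angle
constraints at cutvertices. As a by-product, balancing the tree and using the
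fast Fourier transform lowers the running time to $O(n\log^2 n)$.
\end{abstract}

\section{Introduction}\label{se:intro}

A graph is \emph{rectilinear planar} if it has a \emph{rectilinear drawing},
that is, a planar drawing whose edges are single horizontal or vertical
segments. The property can be tested in polynomial time when the embedding is
prescribed~\cite{T87}, but testing it is NP-hard when the embedding is
free~\cite{GT01}. In the latter setting, linear time suffices for graphs of
maximum degree three~\cite{DLOP20} and for outerplanar graphs~\cite{F22}. Di
Battista, Liotta, and Vargiu~\cite{DLV98} introduced \emph{spirality} and
obtained $O(n^4)$ time for biconnected series-parallel graphs. For all partial
2-trees, Di Giacomo, Liotta, and Montecchiani~\cite{DLM22} obtained
$O(n^3\log n)$ time, and Didimo, Kaufmann, Liotta, and Ortali~\cite{DKLO23}
obtained $O(n^2)$ time. Recently Ortali~\cite{O26}, building on~\cite{DKLO23},
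gave a $2^{O(k)}n$-time test for biconnected series-parallel graphs with $k$
vertices of degree four.

The proof of the quadratic bound in~\cite{DKLO23} has several layers. It imports
from~\cite{DLV98} a substitution theorem and three composition rules for
spirality. It processes the SPQ$^*$-tree of each block under every choice of
root, with a special analysis to keep the series nodes cheap. It then imposes
four kinds of angle constraints at cutvertices, some through a gadget, and
reroots the block-cutvertex tree as well. This paper makes two contributions.

\begin{itemize}
\item We prove the full $O(n^2)$ theorem, with cutvertices and with the
construction of a representation, without any of these layers
(Theorem~\ref{th:quadratic}). The only result on orthogonal drawings that we use
is Tamassia's characterization of their angles.
\item We speed up the same algorithm to $O(n\log^2 n)$ time
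(Theorem~\ref{th:fast}). We know of no earlier subquadratic bound for all
partial 2-trees. This part is not needed for Theorem~\ref{th:quadratic}.
\end{itemize}

We search for a compass direction for each edge. Directions come from a drawing
exactly when one face turns by $-4$ right angles and all the others by $+4$.
Planarity then follows from Euler's formula, and the choice of the external face
costs one bit of state. A subgraph attached at two vertices is summarized by the
turns of its facial walks between visits to these vertices. The angle sum of a
polygon shows that a single integer determines all these turns up to a constant,
whether or not there are cutvertices.

Several ingredients are borrowed. Direction labels go back to Vijayan and
Wigderson~\cite{VW85}. Our summaries are a reduced form of the \emph{orthogonal
sketches} of~\cite{DLM22}, which is the closest work in method and also makes a
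single pass. Unlike that algorithm, ours enumerates no embeddings and keeps
tables only for subgraphs with two attachment vertices, each of size linear in
its own subgraph. The single integer above is essentially the spirality
of~\cite{DLV98}. Bounding the time by a sum of products of subgraph sizes is a
standard device, used in this context in~\cite{C22,DKLO23}.

\section{Preliminaries}\label{se:preli}

The input $G$ is a simple graph with $n$ vertices and $m$ edges. Connected
components can be drawn separately, and a vertex of degree five or more rules
out a drawing. So we assume that $G$ is connected, has maximum degree at most
four, and has $1\le m\le 2n$. Running times refer to a RAM with
$O(\log n)$-bit words.

\paragraph{Representations and labelings.}
Take a connected plane graph with at least one edge, and give each corner of
each face an angle $\alpha\cdot90^\circ$ with $\alpha\in\{1,2,3,4\}$.
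Tamassia~\cite{T87} proved that a rectilinear drawing with this embedding and
these angles exists if and only if $(i)$ the values $\alpha$ sum to $4$ around
each vertex, and $(ii)$ the values $2-\alpha$ sum to $4$ in each internal face
and to $-4$ in the external face. The embedding together with such angles is a
\emph{rectilinear representation}.

A \emph{dart} $a$ is an edge with an orientation, and $\bar a$ is its reverse.
Identify east, north, west, south with $0,1,2,3\in\mathbb Z_4$. A
\emph{labeling} of a graph assigns to each dart $a$ a direction
$\lambda(a)\in\mathbb Z_4$, so that $\lambda(\bar a)=\lambda(a)+2$ and the darts
leaving any one vertex have distinct directions. If $b$ leaves the vertex that
$a$ enters, the \emph{turn} from $a$ to $b$ is the number in $\{1,0,-1,-2\}$
congruent to $\lambda(b)-\lambda(a)$; these values mean left, straight, right,
and back. The \emph{successor} of $a$ is the dart $b$ with the largest turn.
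Equivalently, $b$ follows $\bar a$ in clockwise order, so the successor map is a
permutation of the darts. Its cycles are the \emph{faces} of $\lambda$.

The turn $t(W)$ of a walk $W$ is the sum of the turns between its consecutive
darts. For a face we also count the turn from the last dart to the first. A
labeling of a connected graph is \emph{valid} if one face has turn $-4$ and
every other face has turn $4$.

\begin{lemma}\label{le:valid}
A labeling of a connected graph with at least one edge is valid if and only if
it gives the directions of the darts in some rectilinear drawing. In that case
it yields a rectilinear representation in linear time.
\end{lemma}
\begin{proof}
The labeling defines a rotation system whose faces are those of the labeling. It
also gives the corner between a dart and its successor the value $\alpha=2-t$,
where $t$ is their turn. These values always satisfy $(i)$, and $(ii)$ is
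validity. Hence the labeling of a drawing is valid.

Conversely, take a valid labeling with $p$ vertices, $q$ edges, and $f$ faces.
Summing $2-\alpha$ over the $2q$ corners, first by vertices and then by faces,
gives $4q-4p=4(f-1)-4$, that is, $p-q+f=2$. So the rotation system is planar.
Making the face of turn $-4$ external gives a rectilinear representation. Rotate
a drawing of it so that one dart has its prescribed direction. By connectivity,
all darts do.
\end{proof}

In particular, \emph{a valid labeling stays valid when restricted to a connected
subgraph with at least one edge}, because a drawing can be restricted.

\paragraph{Partial 2-trees and pieces.}
The \emph{partial 2-trees} are the graphs whose blocks are series-parallel or,
equivalently, the graphs with no $K_4$ minor. Every simple graph of this kind
has a vertex of degree at most two~\cite{D52,D65}.

A \emph{piece} is a connected subgraph $K$ of $G$ with two distinct designated
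vertices, its \emph{poles}, such that every other vertex of $K$ has all its
edges of $G$ in $K$. We write $m(K)$ for the number of edges of $K$. The
definition gives the following at once.

\begin{property}\label{pr:shared}
A vertex that lies in two edge-disjoint pieces is a pole of both.
\end{property}

The next lemma is the usual reduction of a partial 2-tree to one edge.

\begin{lemma}\label{le:tree}
For a partial 2-tree $G$ one can build in $O(n)$ time a binary tree $T$ of
pieces whose root is $G$ and whose leaves are the edges of $G$, such that each
inner node $K$, with poles $u,v$, is the edge-disjoint union of its children
$K_1,K_2$ in one of three ways:
\begin{itemize}
\item \emph{parallel}: $K_1$ and $K_2$ have poles $u,v$;
\item \emph{series}: $K_1$ has poles $u,w$ and $K_2$ has poles $w,v$;
\item \emph{pendant}: $K_1$ has poles $u,v$ and $K_2$ has poles $v,w$, where
$w\ne u$.
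\end{itemize}
\end{lemma}
\begin{proof}
We maintain a partition of the edges of $G$ into pieces, starting from single
edges. Let $M$ be the multigraph with one edge for each current piece, joining
its poles. It will always be a connected loopless minor of $G$. While $M$ has
more than one edge, apply any of these steps: merge two parallel edges; merge
two edges $uw,wv$ into $uv$, where $u\neq v$ and $w$ has degree two; merge an
edge $vw$, where $w$ has degree one, into another edge $uv$. If the first step
is unavailable, then $M$ is simple and has a vertex of degree at most two, so
another step is available. In the last two steps $w$ lies in no other current
piece, by Property~\ref{pr:shared}. Hence each union is a piece with poles
$u,v$.

The degrees in $M$ are at most four. So we can test in $O(1)$ time whether a
step applies at a given vertex, and a step changes the answer for at most three
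vertices. Keeping a list of the vertices where a step applies gives $O(n)$ time.
\end{proof}

We call such a tree a \emph{decomposition tree} of $G$.

\section{Rectilinear Planarity Testing in Quadratic Time}\label{se:quadratic}

We first define what the algorithm remembers about a labeling of a piece. We
show that this information suffices to combine pieces and that it takes few
values (Section~\ref{sse:signatures}). The algorithm then tries all combinations
(Section~\ref{sse:algorithm}).

\subsection{Signatures of Pieces}\label{sse:signatures}

Let $\lambda$ be a valid labeling of a piece $K$. A face of $\lambda$ is
\emph{hidden} if it visits no pole. Cut every other face at each of its visits
to a pole, and call the resulting walks \emph{strands}. Each dart that leaves a
pole starts exactly one strand, so there are at most eight strands. The
\emph{signature} of $\lambda$ consists of:
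\begin{itemize}
\item the directions of the darts that enter or leave a pole;
\item the first dart, the last dart, and the turn of each strand;
\item the number, $0$ or $1$, of hidden faces of turn $-4$.
\end{itemize}
Let $\Sigma(K)$ be the set of signatures of the valid labelings of $K$. We do
not require the poles to lie on the external face, or even on a common face.
This is why one rooted tree will be enough.

\begin{lemma}\label{le:glue}
Let $K$ be a node of $T$ with children $K_1,K_2$, and let $\lambda_i$ be a valid
labeling of $K_i$. From the signatures of $\lambda_1$ and $\lambda_2$ alone, one
can decide in $O(1)$ time whether $\lambda=\lambda_1\cup\lambda_2$ is a valid
labeling of $K$ and, if so, compute its signature.
\end{lemma}
\begin{proof}
Let $X$ be the set of poles of $K_1$ and $K_2$; it contains the poles of $K$. By
Property~\ref{pr:shared}, the vertices of $K_i$ in $X$ are exactly the poles of
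$K_i$, and a vertex of $K$ outside $X$ lies in only one $K_i$. So the signatures
give the directions of all darts of $K$ at $X$. From them we check that
$\lambda$ is a labeling, and we find the successor of each dart entering $X$
and the turn to it. Outside $X$, successors and turns are those of $\lambda_1$
or $\lambda_2$.

Hence the faces of $\lambda$ that avoid $X$ are the hidden faces of $\lambda_1$
and $\lambda_2$. They have turn $\pm4$, and the signatures tell how many have
turn $-4$. The other faces arise by linking the at most sixteen strands of
$\lambda_1$ and $\lambda_2$ according to the successors at $X$, and we get their
turns by addition. This decides validity. Cutting these faces at the poles of
$K$ gives the strands of $\lambda$ with their turns, and shows whether the face
of turn $-4$ is hidden.
\end{proof}

Let $u,v$ be the poles of $K$. For a strand $S$, put $\eps(S)=1$ if $S$ goes
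from $u$ to $v$, $\eps(S)=-1$ if it goes from $v$ to $u$, and $\eps(S)=0$ if it
ends where it starts.

\begin{lemma}\label{le:turn}
Let $P$ be a simple path from $u$ to $v$ in $K$. In every valid labeling of $K$,
every strand $S$ satisfies $|t(S)-\eps(S)\,t(P)|\le 8$.
\end{lemma}
\begin{proof}
Take a drawing $\Gamma$ of $K$ given by Lemma~\ref{le:valid}, and push $S$
slightly into its face while keeping its ends fixed. In detail, for small
$\delta>0$ the points at $\ell_\infty$-distance $\delta$ from $\Gamma$ form one
simple polygon in each face. This polygon runs on the left of the facial walk
and makes the same turns, a turn $-2$ becoming two right turns. Follow it along
$S$, from beside the midpoint of the first dart to beside the midpoint of the
last, and join these two points to the respective ends of $S$ by segments. For
small $\delta$, the resulting polygonal arc $S'$ meets $\Gamma$ only at its
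ends, and it is simple except that its ends may coincide. Its total turn,
measured in right angles, satisfies $|t(S')-t(S)|<1$.

If $\eps(S)=0$, then $S'$ is a simple polygon. Otherwise close $S'$ to a simple
polygon by returning along $P$, which contributes $-\eps(S)\,t(P)$ to the turn.
A simple polygon has total turn $\pm4$, and each of the at most two corners at
the poles contributes at most $2$ in absolute value. So
$|t(S')-\eps(S)\,t(P)|\le8$. The claim follows because $t(S)$ and $t(P)$ are
integers.
\end{proof}

\begin{corollary}\label{co:size}
For every piece $K$ we have $|\Sigma(K)|=O(m(K))$.
\end{corollary}
\begin{proof}
Fix $P$. Each turn along $P$ is $1$, $0$, or $-1$, so $|t(P)|<m(K)$. Given
$t(P)$, Lemma~\ref{le:turn} leaves $O(1)$ possible signatures.
\end{proof}

\subsection{Testing Algorithm}\label{sse:algorithm}

\begin{theorem}\label{th:quadratic}
Given a partial 2-tree $G$ with $n$ vertices, one can decide in $O(n^2)$ time
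whether $G$ is rectilinear planar and, if it is, construct a rectilinear
representation of $G$ within the same time.
\end{theorem}
\begin{proof}
\textsf{Description and correctness.} Build a decomposition tree $T$ and compute
the sets $\Sigma(K)$ bottom-up. A leaf has four labelings, all valid. At an
inner node $K$, apply Lemma~\ref{le:glue} to every pair in
$\Sigma(K_1)\times\Sigma(K_2)$. Keep one copy of each signature produced,
together with a pair that produces it. Every signature produced is in
$\Sigma(K)$. None is missed, because a valid labeling of $K$ restricts to valid
labelings of $K_1$ and $K_2$. By Lemma~\ref{le:valid}, $G$ is rectilinear planar
if and only if $\Sigma(G)\ne\emptyset$.

\smallskip\noindent\textsf{Complexity.} By Corollary~\ref{co:size}, node $K$
examines $O(m(K_1)\,m(K_2))$ pairs, each in $O(1)$ time. A signature is a tuple
of $O(1)$ integers of absolute value $O(n)$, so radix sort removes the
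duplicates in $O(m(K_1)\,m(K_2)+n)$ time. The product $m(K_1)\,m(K_2)$ counts
the pairs of leaves whose lowest common ancestor is $K$. Therefore
\[
\sum_{K\text{ inner}} m(K_1)\,m(K_2)=\binom m2 .
\]
As there are $m-1$ inner nodes, the total time is $O(n^2)$.

\smallskip\noindent\textsf{Construction.} Choose a signature in $\Sigma(G)$ and
follow the stored pairs down to the leaves. This gives directions to all darts.
By Lemma~\ref{le:glue} and induction from the leaves, they form at each node a
valid labeling with the chosen signature. At the root, Lemma~\ref{le:valid}
turns this labeling into a rectilinear representation of $G$.
\end{proof}

\section{Rectilinear Planarity Testing in Near-Linear Time}\label{se:fast}

Lemma~\ref{le:turn} bounds $|\Sigma(K)|$ in terms of the length of any path
between the poles, which can be far smaller than $m(K)$. The corresponding fact
for spirality is noted in the proof of Property~1 of~\cite{DKLO23}. We now use
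it to speed up the algorithm.

Give each node $K$ of a decomposition tree a simple path $P_K$ between its
poles, called its \emph{axis}. The axis of a leaf is its edge. The axis of an
inner node is the concatenation of $P_{K_1}$ and $P_{K_2}$ in the series case,
a shortest of the two in the parallel case, and $P_{K_1}$ in the pendant case.
We store only its two end edges and its length $d(K)$. The \emph{cost} of an
inner node is $c(K)=d(K_1)+d(K_2)$.

For a valid labeling of $K$ let $\sigma=t(P_K)$, where $P_K$ runs from $u$ to
$v$. The \emph{type} of the labeling is its signature with each $t(S)$ replaced
by $t(S)-\eps(S)\sigma$. The type and $\sigma$ determine the signature, and by
Lemma~\ref{le:turn} a piece has $O(1)$ types. Let $A(K,\theta)$ be the set of
values $\sigma$ of the valid labelings of type $\theta$. We store it as a
Boolean array indexed by $[-d(K),d(K)]$. Exchanging $u$ and $v$ keeps the types
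and negates these sets, so we may order the poles as listed in
Lemma~\ref{le:tree}.

\begin{lemma}\label{le:fft}
The sets $A(K,\cdot)$ of an inner node can be computed from those of its
children in $O(c(K)\log n)$ time. Given $\sigma\in A(K,\theta)$, one can find
within the same time types $\theta_i$ and values $\sigma_i\in A(K_i,\theta_i)$,
$i=1,2$, that produce $(\theta,\sigma)$.
\end{lemma}
\begin{proof}
We treat separately each of the $O(1)$ pairs $\theta_1,\theta_2$ for which the
sets $A_i=A(K_i,\theta_i)$ are non-empty and no two darts leave a shared pole in
the same direction.

\smallskip\noindent\textsf{Parallel node.} The two axes form a simple cycle. In
a drawing its turn is $\pm4$, to which each pole contributes at most $1$ in
absolute value. So a valid union has $|\sigma_1-\sigma_2|\le6$, and we apply
Lemma~\ref{le:glue} to these $O(c(K))$ pairs only. The value $\sigma$ is that of
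the child whose axis was kept.

\smallskip\noindent\textsf{Series or pendant node.} In the series case put
$\sigma'=\sigma_1+\sigma_2$ and let $h$ be the turn of $P_K$ at $w$. In the
pendant case put $\sigma'=\sigma_1$ and $h=0$. Then $\sigma=\sigma'+h$. Both $h$
and the way strands are linked in Lemma~\ref{le:glue} depend only on
$\theta_1,\theta_2$. If $W$ is a face or a strand of the union obtained by
linking, then
\[
t(W)=e_1\sigma_1+e_2\sigma_2+r_W ,
\]
where $r_W$ depends only on $\theta_1,\theta_2$, and $e_i$ is the sum of
$\eps(S)$ over the strands $S$ of $K_i$ in $W$.

View $K_1$ and $K_2$ as the two edges of a path on the vertices $u,v,w$. Then
$W$ traces a walk in this path, and $e_i$ is its net number of traversals of
$K_i$. Since a path has no cycle, $e_i$ depends only on the ends of $W$. Hence
$t(W)=r_W$ for a face, and
$t(W)=\eps(W)\sigma'+r_W=\eps(W)\sigma+(r_W-\eps(W)h)$ for a strand. So the
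validity of the union and its type $\theta$ do not depend on
$\sigma_1,\sigma_2$, and one application of Lemma~\ref{le:glue} finds them.

If the union is valid, we add to $A(K,\theta)$ the set $A_1$ in the pendant case
and the sumset $A_1+A_2+h$ in the series case. The sumset is read off the
product of the polynomials $\sum_{s\in A_i}x^{s+d(K_i)}$, $i=1,2$, which the
fast Fourier transform computes in $O(c(K)\log n)$
time~\cite[Chapter~30]{CLRS}.

\smallskip
For the second statement, go through the pairs of types again. At a parallel
node repeat the scan. At a series node try each $\sigma_1\in A_1$ with
$\sigma_2=\sigma-h-\sigma_1$. At a pendant node try $\sigma_1=\sigma$ with any
$\sigma_2\in A_2$.
\end{proof}

\begin{lemma}\label{le:balance}
A decomposition tree of total cost $O(n\log n)$ can be built in $O(n)$ time.
\end{lemma}
\begin{proof}
We modify the tree of Lemma~\ref{le:tree} in two linear-time steps.

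\smallskip\noindent\textsf{Step 1.} Consider in turn each original pendant node
$K$. Its child $K_2$ meets the rest of $G$ only at $v$. Let $e$ be the edge of
$P_{K_1}$ at $v$. Put $K_1$ in the place of $K$, and replace the leaf $e$ by a
new pendant node with children $e$ and $K_2$. The nodes that gain $K_2$ all have
$v$ as a pole, by Property~\ref{pr:shared}. So they remain pieces, with the same
poles and axes. After this step every pendant node has $d(K_1)=1$.

\smallskip\noindent\textsf{Step 2.} A \emph{cluster} is a maximal connected set
of series nodes. Its top node $K$ is the union of the pieces $L_1,\dots,L_k$
that hang from the cluster, numbered along $P_K$. The common pole of $L_i$ and
$L_{i+1}$ is not a pole of $K$ or of any other $L_j$, so all its edges lie in
$L_i\cup L_{i+1}$. Hence every union of consecutive $L_i$ is a piece, with the
ends of its part of $P_K$ as poles. Replace the cluster by a balanced binary
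tree of series nodes over $L_1,\dots,L_k$. Each level costs at most $d(K)$, so
the new cluster costs at most $d(K)\lceil\log_2m\rceil$.

\smallskip
To bound the total cost, note the telescoping sum
\[
\sum_{K\text{ inner}}\bigl(c(K)-d(K)\bigr)=m-d(G)\le m .
\]
Its terms vanish at series nodes. At the other nodes
$d(K)=\min\{d(K_1),d(K_2)\}$, so the term is at least $c(K)/2$. Thus the
parallel and pendant nodes cost at most $2m$ in total. The top of a cluster is
the root or a child of one of these nodes, so the values $d(K)$ of the tops sum
to at most $3m$. The total cost is at most $2m+3m\lceil\log_2m\rceil$.
\end{proof}

\begin{theorem}\label{th:fast}
Theorem~\ref{th:quadratic} holds with $O(n\log^2n)$ in place of $O(n^2)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:fft} bottom-up to the tree of Lemma~\ref{le:balance}. The
graph is rectilinear planar if and only if some set $A(G,\theta)$ is non-empty.
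In that case, apply the second statement of Lemma~\ref{le:fft} top-down to
obtain a valid labeling of $G$, and conclude with Lemma~\ref{le:valid}.
\end{proof}

\section{Final Remarks and Open Problems}\label{se:conclusions}

We gave a single-pass proof of the quadratic bound for partial 2-trees and
refined it to $O(n\log^2n)$, without trying to optimize the constants. Both
bounds persist if each edge comes with a list of allowed directions, since only
the leaves change.

Didimo et al.~\cite{DKLO23} also prove a separate $O(n)$ bound for the subclass
of independent-parallel partial 2-trees, which we have not reproved. Whether
linear time is possible for all partial 2-trees is still open. In
Section~\ref{se:fast} the parallel and pendant nodes already take $O(n)$ time in
total, so both logarithmic factors come from the sumsets at the series nodes.

\end{document}
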